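\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[bookmarks=false]{hyperref}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\SL}{SL}
\newcommand{\CC}{{\mathfrak{C}}}
\newcommand{\MM}{{\mathfrak{M}}}
\newcommand{\FF}{{\mathcal{F}}}
\newcommand{\DD}{{\mathcal{D}}}
\newcommand{\Gm}{{\mathbb{G}_m}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim2}{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Topological dynamics and groups of dp-rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a group of dp-rank at most two, definable in a NIP theory, is definably amenable. In particular it satisfies the Ellis group conjecture. Both conclusions fail in dp-rank three, so the bound is optimal. The proof constructs a substitute for the Gauss decomposition of $\SL_2$ from the action of the group on a boundary consisting of Keisler measures. We also show that for every NIP group this action is topologically free modulo its kernel.
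\end{abstract}

\maketitle

\section*{Introduction}

This paper determines how small a NIP group can be without being definably amenable. Definable amenability is the hypothesis under which the theory of generics extends from stable groups to NIP groups. In particular, Chernikov and Simon \cite{CS} showed that it implies the \emph{Ellis group conjecture} of Newelski \cite{New}, which identifies the Ellis group of the universal definable flow of $G$ with $G/G^{00}$. Our measure of size is dp-rank, and we refer to \cite{Sim} for background on NIP theories.

The standard groups without definable amenability are $\SL_2(\mathbb{R})$ and $\SL_2(\mathbb{Q}_p)$. They refute the Ellis group conjecture \cite{GPP}, \cite{PPY}, and so does $\SL_2(\mathbb{C}((t)))$ \cite{Kirk}. Jagiella \cite{Jag} explained these examples uniformly: the conjecture fails for $\SL_2(K)$ whenever $K$ is a NIP field with $\mathbb{G}_m^{00} \neq \Gm$. For dp-minimal $K$ this group has dp-rank $3$. At the other end, Chernikov, Pillay and Simon \cite{CPS} asked whether all dp-minimal groups are definably amenable, and Stonestrom \cite{Sto} proved that they are.

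These results leave dp-rank $2$ undecided. The answer is available in settings where definable groups can be compared with algebraic ones. In the o-minimal and $p$-adic cases, a group that is not definably amenable has a nontrivial semisimple quotient (see \cite{YZ}), and hence has dimension at least $3$. To our knowledge nothing was known in rank $2$ without such a structure theory. We settle this case.

\begin{theorem}
\label{thm:main}
Let $G$ be a group definable in a NIP theory. If $G$ has dp-rank at most $2$, then $G$ is definably amenable.
\end{theorem}

\begin{corollary}
\label{cor:main}
The Ellis group conjecture holds, over every model, for NIP groups of dp-rank at most $2$. The least dp-rank of a counterexample is $3$.
\end{corollary}

The theorem can be viewed as a NIP counterpart of Cherlin's theorem that connected groups of Morley rank $2$ are solvable \cite{Che}.

The strategy comes from \cite{Jag}. There an almost periodic type of $\SL_2$ is written in the three coordinates of the Gauss decomposition, two unipotent and one diagonal. One then inserts a variable element between two fixed factors, and finds that the diagonal coordinate of the product still varies freely. We use the same device to bound dp-rank from below, in a group that comes with no field and no matrices. The two unipotent coordinates are replaced by the attracting and the repelling point of an element acting on a boundary. The diagonal coordinate is replaced by a conjugacy class, and later by a double coset. In dp-rank $2$ there is no room for this third coordinate to vary. Its collapse produces a metabelian subgroup $AS$ and an abelian subgroup $B$ transversal to it. But then $BAS$ behaves like the big cell of $\SL_2$, and supplies three independent coordinates after all.

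Section 1 collects the facts we use. Section 2 studies the boundary of an arbitrary NIP group. We show that there are elements with arbitrarily many contracting powers (Proposition \ref{prop:powers}), and that the action is topologically free modulo its kernel (Proposition \ref{prop:free}). Section 3 contains the proof of Theorem \ref{thm:main}.

Several ingredients have earlier sources. The boundary is the classical one of Furstenberg and Glasner \cite{Gla}; for proximal flows of NIP groups see also \cite{Zh}. Lemma \ref{lem:uniform} is a form of the fragmentability of tame flows \cite{GM}. The idea of obtaining two independent coordinates from left and right translates of one definable set goes back to the dp-minimal case \cite{Sto}.

\section{Preliminaries}

Throughout, $T$ is a NIP theory with monster model $\CC$, and $G$ is a $\emptyset$-definable group. We fix a small model $M \prec \CC$ and put $\Gamma = G(M)$. Definable sets may have parameters in $\CC$, and are identified with their sets of $\CC$-points. We write $C(g)$ for the centralizer of $g$ in $G$, $N_G(H)$ for the normalizer of a subgroup $H$, and $Z(H)$ for its centre.

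\subsection{Keisler measures}
Let $\MM$ be the set of finitely additive probability measures on the $M$-definable subsets of $G$. It is compact and convex in the topology of pointwise convergence. The group $\Gamma$ acts on it by affine homeomorphisms, with $(g\mu)(X) = \mu(g^{-1}X)$. The group $G$ is \emph{definably amenable} if $\Gamma$ fixes a point of $\MM$. This does not depend on $M$ \cite[Section 5]{HPP}.

\begin{fact}[\cite{CS}]
\label{fact:CS}
If $G$ is definably amenable, then $G^{000} = G^{00}$, and the natural map from the Ellis group of the universal definable flow of $G$ over $M$ to $G/G^{00}$ is an isomorphism.
\end{fact}

\begin{fact}[\cite{Sim}, Proposition 7.11]
\label{fact:VC}
Let $\mu$ be a Keisler measure over $M$, $\phi(x,y)$ a formula over $M$, and $\epsilon > 0$. There are $a_1, \ldots, a_k \in \CC$ such that for every $b \in M$, the number $\mu(\phi(x,b))$ is within $\epsilon$ of the proportion of indices $i$ with $\models \phi(a_i,b)$.
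\end{fact}

We will only need the following consequence.

\begin{lemma}
\label{lem:approx}
Let $\mu \in \MM$, let $X \subseteq G$ be $M$-definable, and let $r < r'$. There is a definable $Y \subseteq G$ such that for all $g \in \Gamma$,
\[(g\mu)(X) \geq r' \implies g \in Y, \qquad (g\mu)(X) \leq r \implies g \notin Y.\]
\end{lemma}
\begin{proof}
Apply Fact \ref{fact:VC} to the formula ``$x \in G$ and $yx \in X$'', with $\epsilon < (r'-r)/2$. Let $Y$ consist of those $y \in G$ for which the proportion exceeds $(r+r')/2$.
\end{proof}

\subsection{Dp-rank}
A \emph{definable family} is the collection of sets defined by the instances of a single formula.

\begin{definition}
Let $\FF_1, \FF_2, \FF_3$ be definable families of subsets of $G$. An \emph{$n$-grid} for $(\FF_1,\FF_2,\FF_3)$ consists of sets $X^\alpha_i \in \FF_\alpha$, for $\alpha = 1,2,3$ and $0 \leq i < n$, with the following property. For all $i_1,i_2,i_3 < n$ there is $x \in G$ such that for all $\alpha$ and $i$,
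\[x \in X^\alpha_i \iff i = i_\alpha.\]
\end{definition}

The group $G$ has dp-rank at most $2$ if and only if it carries no ict-pattern of depth $3$ \cite[Proposition 4.22]{Sim}. By compactness:

\begin{fact}
\label{fact:grid}
If $G$ has dp-rank at most $2$, then for any three definable families there is $n$ such that they have no $n$-grid.
\end{fact}

We also recall the Baldwin--Saxl condition \cite{BS}, applied to centralizers.

\begin{fact}
\label{fact:BS}
There is $d \geq 1$ such that any intersection of finitely many subgroups of the form $C(g)$ is already the intersection of at most $d$ of them.
\end{fact}

\subsection{The boundary}
By Zorn's lemma, $\MM$ has a minimal nonempty closed convex $\Gamma$-invariant subset $Q$. We fix one, and let $\Pi$ be the closure of the set of extreme points of $Q$. This is a $\Gamma$-flow, which we call the \emph{boundary}. Let $R \lhd \Gamma$ be the kernel of the action on $\Pi$. If $G$ is not definably amenable, then $\Pi$ has at least two points.

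The next lemma is classical \cite[Chapter III]{Gla}. We include the short proof.

\begin{lemma}
\label{lem:contract}
Let $F \subseteq Q$ be finite, and let $U \subseteq Q$ be an open set meeting $\Pi$. Then $gF \subseteq U$ for some $g \in \Gamma$. In particular, every $\Gamma$-orbit in $\Pi$ is dense in $\Pi$.
\end{lemma}
\begin{proof}
We may assume $F \neq \emptyset$. Take an extreme point $\mu \in U$, and let $\nu$ be the average of $F$. By minimality, $Q$ is the closed convex hull of $\Gamma\nu$. By Milman's converse to the Krein--Milman theorem, $g_\iota \nu \to \mu$ for some net $(g_\iota)$ in $\Gamma$. After passing to a subnet, $g_\iota\eta$ converges for each $\eta \in F$. The average of these limits is the extreme point $\mu$, so each of them equals $\mu$.
\end{proof}

Let $\beta\Gamma$ be the compact space of ultrafilters on $\Gamma$. For $p \in \beta\Gamma$, we say that a property holds for \emph{$p$-most} $g$ if the set of elements satisfying it belongs to $p$. For $g,h \in \Gamma$, we write $gph$ and $p^{-1}$ for the images of $p$ under $x \mapsto gxh$ and $x \mapsto x^{-1}$. These operations are homeomorphisms of $\beta\Gamma$. For fixed $\eta \in Q$, the map $p \mapsto \lim_{g \to p} g\eta$ is continuous.

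\section{The boundary of a NIP group}

No assumption on dp-rank is made in this section.

\subsection{Attracting and repelling points}
We first check that an element and its inverse can be made to contract towards independently chosen points.

\begin{lemma}
\label{lem:twosided}
Let $F \subseteq Q$ be finite, and let $U, U' \subseteq Q$ be open sets meeting $\Pi$. There is $c \in \Gamma$ with $cF \subseteq U$ and $c^{-1}F \subseteq U'$.
\end{lemma}
\begin{proof}
Take $\alpha' \in U' \cap \Pi$. By Lemma \ref{lem:contract}, there is $q \in \beta\Gamma$ such that $\lim_{h \to q} h\eta = \alpha'$ for all $\eta \in Q$. For $\eta \in F$ put $\eta^* = \lim_{h \to q} h^{-1}\eta$. By Lemma \ref{lem:contract} again, there is $g \in \Gamma$ with $g\eta^* \in U$ for all $\eta \in F$. Then for $q$-most $h$, every $\eta \in F$ satisfies $gh^{-1}\eta \in U$ and $hg^{-1}\eta \in U'$. Take $c = gh^{-1}$.
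\end{proof}

\begin{definition}
Let $W$ be the set of $p \in \beta\Gamma$ for which there are $\lambda(p), \rho(p) \in \Pi$ such that for all $\eta \in Q$,
\[\lim_{g \to p} g\eta = \lambda(p), \qquad \lim_{g \to p} g^{-1}\eta = \rho(p).\]
\end{definition}

The set $W$ is closed, and it is nonempty by Lemma \ref{lem:twosided}. The maps $\lambda$ and $\rho$ are continuous. Moreover, $W$ is invariant under inversion and under translations on both sides, with
\[\lambda(p^{-1}) = \rho(p), \qquad \lambda(gph) = g\lambda(p), \qquad \rho(gph) = h^{-1}\rho(p).\]

By a \emph{minimal set} we mean a minimal nonempty closed subset of $W$ that is invariant under translations on both sides. If $\Omega$ is a minimal set, then so is $\Omega^{-1}$. The map $(\lambda,\rho)\colon \Omega \to \Pi \times \Pi$ is onto, because its image is closed and $(\Gamma \times \Gamma)$-invariant.

The convergence in the definition of $W$ is only pointwise. NIP gives some uniformity.

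\begin{lemma}
\label{lem:uniform}
Let $p \in W$, and let $O \subseteq \Pi$ be an open neighbourhood of $\lambda(p)$. Then every nonempty open $V_0 \subseteq \Pi$ has a nonempty open subset $V$ such that $gV \subseteq O$ for $p$-most $g$.
\end{lemma}
\begin{proof}
The sets $\{\nu \in \Pi : \nu(X) > r\}$ form a subbasis of $\Pi$. If the statement holds for two sets $O$, then it holds for their intersection, by shrinking $V$ twice. So we may assume that $O = \{\nu \in \Pi : \nu(X) > r\}$. Choose $r < r' < r'' < \lambda(p)(X)$.

Suppose that the statement fails for $V_0$, and let $V \subseteq V_0$ be nonempty and open. Then for $p$-most $g$, both of the open sets
\[\{\eta \in V : (g\eta)(X) < r'\}, \qquad \{\eta \in V : (g\eta)(X) > r''\}\]
are nonempty. For the first set this holds because $gV \not\subseteq O$, and for the second by pointwise convergence.

We can apply this to finitely many sets $V$ at once. Hence we can choose $g_1, g_2, \ldots \in \Gamma$ inductively, so that for each $n$ and each $I \subseteq \{1,\ldots,n\}$ the open set
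\[V_I = \{\eta \in V_0 : (g_i\eta)(X) > r'' \text{ for } i \in I, \ (g_i\eta)(X) < r' \text{ for } i \leq n,\ i \notin I\}\]
is nonempty. Fix $\mu \in \Pi$, and choose $h_I \in \Gamma$ with $h_I\mu \in V_I$. Let $Y$ be given by Lemma \ref{lem:approx} for $\mu$, $X$ and $r' < r''$. For $i \leq n$ we have $g_ih_I \in Y$ if and only if $i \in I$. So the formula $xy \in Y$ has the independence property, a contradiction.
\end{proof}

\subsection{Powers of contracting elements}
To iterate a contraction, we need its attracting point to lie in the region where it contracts uniformly. This can be arranged by a right translation.

\begin{lemma}
\label{lem:step}
Let $\Omega$ be a minimal set, $\DD \subseteq \Omega$ a nonempty relatively open set, and $O \subseteq \Pi$ an open set with $\lambda(\DD) \subseteq O$. There are a nonempty relatively open $\DD' \subseteq \DD$ and an open $V \subseteq O$ such that every $p' \in \DD'$ satisfies:
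\begin{enumerate}[(i)]
\item $\lambda(p') \in V$;
\item $gV \subseteq O$ for $p'$-most $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the subsets of $\Omega$ that are minimal among the nonempty closed sets invariant under right translations. Left translations permute them, so their union is invariant on both sides. It is therefore dense in $\Omega$. Choose one of them, say $L$, together with a point $p \in L \cap \DD$. By Lemma \ref{lem:uniform}, there is a nonempty open $V_1 \subseteq \Pi$ such that
\[D := \{g \in \Gamma : gV_1 \subseteq O\} \in p.\]

\begin{claim2}
There is $h \in \Gamma$ such that $ph \in \DD$ and $h\lambda(p) \in V_1$.
\end{claim2}
\begin{proof}[Proof of Claim]
Take $q_0 \in \Omega$ with $\lambda(q_0) \in V_1$, and let $L' = \cl(q_0\Gamma)$. Then $\lambda$ is constant on $L'$. The map
\[\theta\colon \beta\Gamma \to L, \qquad \theta(q) = \lim_{h \to q} ph,\]
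is continuous and commutes with right translations. So $\theta(L')$ is a nonempty closed right invariant subset of $L$, which means that $\theta(L') = L$. Choose $q \in L'$ with $\theta(q) = p$. Then $ph \in \DD$ for $q$-most $h$. Also $\lim_{h \to q} h\lambda(p) = \lambda(q) \in V_1$, so $h\lambda(p) \in V_1$ for $q$-most $h$.
\end{proof}

With $h$ as in the Claim, put
\[V = O \cap h^{-1}V_1, \qquad \DD' = \{p' \in \DD : \lambda(p') \in V \text{ and } Dh \in p'\}.\]
The set $\DD'$ is relatively open. It contains $ph$, since $\lambda(ph) = \lambda(p) \in V$. Finally, for $g \in D$ we have $ghV \subseteq gV_1 \subseteq O$, which gives (ii).
\end{proof}

\begin{proposition}
\label{prop:powers}
Let $U, U' \subseteq \Pi$ be nonempty open sets, $F \subseteq \Pi$ a finite set, and $m \geq 1$. There is $t \in \Gamma$ such that
\[t^kF \subseteq U \quad \text{and} \quad t^{-k}F \subseteq U' \qquad \text{for all } 1 \leq k \leq m.\]
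\end{proposition}
\begin{proof}
Fix a minimal set $\Omega$. Its relatively open subset
\[\{p \in \Omega : \lambda(p) \in U,\ \rho(p) \in U'\}\]
is nonempty. Starting from this subset and $V_0 = U$, apply Lemma \ref{lem:step} $m$ times. We obtain open sets $V_0 \supseteq V_1 \supseteq \ldots \supseteq V_m$ and a nonempty relatively open $\DD \subseteq \Omega$. Every $p \in \DD$ has $\lambda(p) \in V_m$ and $\rho(p) \in U'$, and $p$-most $t$ satisfy $tV_k \subseteq V_{k-1}$ for $1 \leq k \leq m$.

Now apply the lemma $m$ times in $\Omega^{-1}$, starting from $\DD^{-1}$ and $V'_0 = U'$. We obtain open sets $V'_0 \supseteq \ldots \supseteq V'_m$ and some $p \in \DD$ with $\rho(p) \in V'_m$, such that $p$-most $t$ satisfy $t^{-1}V'_k \subseteq V'_{k-1}$ for $1 \leq k \leq m$.

For $p$-most $t$ we also have $tF \subseteq V_m$ and $t^{-1}F \subseteq V'_m$. Choose $t$ with all these properties. Then $t^kF \subseteq V_{m-k+1} \subseteq U$ and $t^{-k}F \subseteq V'_{m-k+1} \subseteq U'$ for $1 \leq k \leq m$.
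\end{proof}

\subsection{Fixed points}

\begin{proposition}
\label{prop:free}
If $z \in \Gamma$ fixes every point of a nonempty open set $U \subseteq \Pi$, then $z \in R$.
\end{proposition}
\begin{proof}
Suppose that $z\eta \neq \eta$ for some $\eta \in \Pi$. Choose an $M$-definable $X$ with $\eta(X) < (z\eta)(X)$. Let $Y$ be given by Lemma \ref{lem:approx} for $\eta$, $X$ and these two numbers. Thus, for $g \in \Gamma$, we have $g \in Y$ if $g\eta = z\eta$, and $g \notin Y$ if $g\eta = \eta$.

Fix $n$. By Proposition \ref{prop:powers}, there is $t \in \Gamma$ such that $t^k\eta, t^kz\eta \in U$ whenever $0 < |k| \leq n$. For $1 \leq i \leq n$ put $z_i = t^izt^{-i}$. Then $z_i$ sends $t^i\eta$ to $t^iz\eta$. It fixes both $t^j\eta$ and $t^jz\eta$ whenever $1 \leq j \leq n$ and $j \neq i$.

For $I \subseteq \{1,\ldots,n\}$, let $z_I$ be the product of the $z_i$ with $i \in I$, taken in increasing order. Then $t^{-j}z_It^j\eta$ equals $z\eta$ if $j \in I$, and equals $\eta$ otherwise. So $t^{-j}z_It^j \in Y$ if and only if $j \in I$. As $n$ was arbitrary, the formula $y^{-1}xy \in Y$ has the independence property, a contradiction.
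\end{proof}

The following consequence will not be used later.

\begin{corollary}
If $G$ is not definably amenable, then $G(M)$ has a nontrivial quotient whose reduced $C^*$-algebra is simple.
\end{corollary}
\begin{proof}
The action of $\Gamma/R$ on $\Pi$ is nontrivial, minimal and strongly proximal \cite[Chapter III]{Gla}. It is topologically free by Proposition \ref{prop:free}. A discrete group admitting such an action is $C^*$-simple, by the theorem of Kalantar and Kennedy \cite{KK}; see also \cite{BKKO}.
\end{proof}

\section{Groups of dp-rank two}

Until the end of the proof of Theorem \ref{thm:main}, we assume that $G$ has dp-rank at most $2$ and is not definably amenable. We will use without comment that first-order statements about $M$-definable sets can be checked on their $M$-points.

\subsection{The outer coordinates}
Since $\Pi$ has at least two points, there are an $M$-definable $X \subseteq G$ and numbers $r < r'$ such that the disjoint open sets
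\[O^+ = \{\nu \in \Pi : \nu(X) > r'\}, \qquad O^- = \{\nu \in \Pi : \nu(X) < r\}\]
are both nonempty. Fix $\mu \in O^+$. By Lemma \ref{lem:approx}, there is a definable $Y \subseteq G$ such that for $g \in \Gamma$,
\begin{equation}
\label{eq:Y}
g\mu \in O^+ \implies g \in Y, \qquad g\mu \in O^- \implies g \notin Y.
\end{equation}

To any $a, s, x \in G$ we attach the subgroups
\begin{equation}
\label{eq:groups}
A = Z(C(a)), \qquad S = Z(C(s)) \cap N_G(A), \qquad H = AS, \qquad B = xAx^{-1}.
\end{equation}
The groups $A$, $S$ and $B$ are abelian. Since $S$ normalizes $A$, the set $H$ is a metabelian subgroup. All four groups are uniformly definable in $a,s,x$.

Letting $g,a,s,x$ range over $G$, consider the following three triples of definable families:
\begin{enumerate}[(a)]
\item the sets $gY$, the sets $(gY)^{-1}$, and the conjugacy classes;
\item the sets $gY$, the sets $(gY)^{-1}$, and the double cosets $HgA$;
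\item the cosets $gH$, the double cosets $BgS$, and the sets $BAg$.
\end{enumerate}
By Fact \ref{fact:grid}, we can fix $n \geq 2$ such that none of these triples has an $n$-grid. The indices $i,j,l$ will range over $\{0,\ldots,n-1\}$.

Call $u \in \Gamma$ \emph{separating} if $u^k\mu \in O^-$ whenever $0 < |k| < n$. Such elements exist by Proposition \ref{prop:powers}. For separating $u$, the set
\[V_u = O^+ \cap \bigcap_{0<|k|<n} u^{-k}O^-\]
is an open neighbourhood of $\mu$ in $\Pi$. We define the \emph{boxes} of $u$ by
\[\Delta_{ij}(u) = \{y \in \Gamma : y\mu \in u^iV_u \text{ and } y^{-1}\mu \in u^jV_u\}.\]

\begin{lemma}
\label{lem:boxes}
Let $u$ be separating. Fewer than $n$ conjugacy classes meet all the boxes of $u$. For any fixed $a$ and $s$, the same holds for the double cosets $HgA$.
\end{lemma}
\begin{proof}
Let $y \in \Delta_{ij}(u)$ and $0 \leq i' < n$. The point $u^{-i'}y\mu \in u^{i-i'}V_u$ lies in $O^+$ if $i' = i$, and in $O^-$ otherwise. By \eqref{eq:Y}, we have $y \in u^{i'}Y$ if and only if $i' = i$. In the same way, for $0 \leq j' < n$, we have $y \in (u^{j'}Y)^{-1}$ if and only if $j' = j$.

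Distinct conjugacy classes are disjoint, and so are distinct double cosets. Hence $n$ of them meeting all the boxes would form, together with the sets $u^iY$ and $(u^jY)^{-1}$, an $n$-grid for (a) or for (b).
\end{proof}

\subsection{The middle coordinate}
We apply Lemma \ref{lem:boxes} twice, first to conjugacy classes.

\begin{lemma}
\label{lem:classes}
For every $m \geq 1$ there is $t \in \Gamma$ such that:
\begin{enumerate}[(i)]
\item $t^k\mu \in O^-$ whenever $0 < |k| \leq m$;
\item the elements $t, t^2, \ldots, t^m$ lie in fewer than $n$ conjugacy classes.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a separating $u$ and write $V = V_u$. We first find nonempty open sets $U, U' \subseteq O^-$ and elements $h_{ij} \in \Gamma$ such that for all $i,j$,
\[h_{ij}U \subseteq u^iV, \qquad h_{ij}U' \subseteq u^jV.\]
Start with $U = U' = O^-$, and treat the pairs $(i,j)$ one at a time. Pick $\eta \in U$ and $\eta' \in u^jV$. By Lemma \ref{lem:twosided}, there is $h_{ij}$ with $h_{ij}\eta \in u^iV$ and $h_{ij}^{-1}\eta' \in U'$. Replace $U$ by $U \cap h_{ij}^{-1}u^iV$, and $U'$ by $U' \cap h_{ij}^{-1}u^jV$. Both sets remain nonempty.

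Let $t$ be given by Proposition \ref{prop:powers} for $U$, $U'$, $m$ and
\[F = \{\mu\} \cup \{h_{ij}^{-1}\mu : i,j < n\}.\]
Then (i) holds. For $1 \leq k \leq m$, the element $y = h_{ij}t^kh_{ij}^{-1}$ satisfies $y\mu \in h_{ij}U$ and $y^{-1}\mu \in h_{ij}U'$, so $y \in \Delta_{ij}(u)$. Thus the conjugacy class of $t^k$ meets all the boxes of $u$, and (ii) follows from Lemma \ref{lem:boxes}.
\end{proof}

\begin{lemma}
\label{lem:BS}
There are $a, s \in \Gamma$ and an integer $e \geq 2$ such that:
\begin{enumerate}[(i)]
\item $sas^{-1} = a^e$ and $C(a^e) = C(a)$;
\item $a^k\mu \in O^-$ whenever $0 < |k| \leq e^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d$ be as in Fact \ref{fact:BS}. Take distinct primes $\ell_0, \ldots, \ell_d$ and put $P = (\ell_0 \cdots \ell_d)^n$. Let $t$ be given by Lemma \ref{lem:classes} for $m = P^{n+1}$.

For positive integers $k,k'$ we have $C(t^k) \cap C(t^{k'}) = C(t^{\gcd(k,k')})$. Consider the $d+1$ subgroups $C(t^{P/\ell^n})$, where $\ell \in \{\ell_0,\ldots,\ell_d\}$. Their intersection is $C(t)$. If the subgroup indexed by $\ell$ is omitted, the intersection of the others is $C(t^{\ell^n})$. So by Fact \ref{fact:BS}, we have $C(t^{\ell^n}) = C(t)$ for one of these primes $\ell$. It follows that $C(t^{\ell^f}) = C(t)$ for all $0 \leq f \leq n$.

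By Lemma \ref{lem:classes}(ii), there are $0 \leq f < f' \leq n$ such that $t^{\ell^f}$ and $t^{\ell^{f'}}$ are conjugate. Put $a = t^{\ell^f}$ and $e = \ell^{f'-f}$, and choose $s \in \Gamma$ with $sas^{-1} = a^e$. This gives (i). Since $\ell^fe^n \leq P^{n+1}$, part (ii) follows from Lemma \ref{lem:classes}(i).
\end{proof}

We fix $a$, $s$ and $e$ as in Lemma \ref{lem:BS}, and let $A$, $S$, $H$ be the corresponding $M$-definable groups from \eqref{eq:groups}. Clearly $a \in A$. By (i), the element $s$ normalizes $C(a)$ and hence $A$, so $s \in S$. By (ii), the element $a$ is separating. Also, since $\mu \notin O^-$,
\begin{equation}
\label{eq:order}
a^k \notin R \quad \text{whenever } 0 < |k| \leq e^n.
\end{equation}

The group $H$ will play the part of a Borel subgroup. The second application of Lemma \ref{lem:boxes} provides the opposite unipotent group.

\begin{lemma}
\label{lem:opposite}
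There is $x \in \Gamma$ such that $B = xAx^{-1}$ satisfies $B(M) \cap H(M) \subseteq R$.
\end{lemma}
\begin{proof}
Write $V = V_a$, and let
\[D = \{c \in \Gamma : ca^{-j}\mu \in V \text{ and } c^{-1}a^{-j}\mu \in V \text{ for all } j < n\}.\]
For $c \in D$, the product $y = a^ica^{-j}$ satisfies
\[y\mu = a^i(ca^{-j}\mu) \in a^iV, \qquad y^{-1}\mu = a^j(c^{-1}a^{-i}\mu) \in a^jV.\]
So $y \in \Delta_{ij}(a) \cap HcA$. By Lemma \ref{lem:boxes}, the set $D$ meets only finitely many double cosets. That is, $D \subseteq H(M)\,E\,A(M)$ for some finite $E \subseteq \Gamma$.

The group $H(M)$ is metabelian. Two applications of the Markov--Kakutani theorem give a point $\nu \in Q$ fixed by $H(M)$.

\begin{claim2}
$V \subseteq \bigcup_{x \in E} \cl\left(A(M)x^{-1}\nu\right)$.
\end{claim2}
\begin{proof}[Proof of Claim]
Let $\tilde V \subseteq Q$ be open with $\tilde V \cap \Pi = V$, and let $O \subseteq Q$ be an open set meeting $V$. Apply Lemma \ref{lem:twosided} to the open sets $\tilde V$ and $\tilde V \cap O$, with
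\[F = \{\nu\} \cup \{a^{-j}\mu : j < n\}.\]
As $\Pi$ is invariant, the resulting element $c$ lies in $D$. It also satisfies $c^{-1}\nu \in O$. Write $c = hxz$ with $h \in H(M)$, $x \in E$ and $z \in A(M)$. Then $c^{-1}\nu = z^{-1}x^{-1}\nu$. So $O$ meets $A(M)E^{-1}\nu$, and the Claim follows because $E$ is finite.
\end{proof}

Finitely many closed sets cover $V$, so one of them contains a nonempty open subset of $\Pi$. Choose $x \in E$ such that $\cl(A(M)x^{-1}\nu)$ contains such a subset.

Suppose that $z \in A(M)$ and $xzx^{-1} \in H(M)$. Then $z$ fixes $x^{-1}\nu$. Since $A$ is abelian, $z$ fixes every point of $A(M)x^{-1}\nu$, and hence every point of its closure. By Proposition \ref{prop:free}, we have $z \in R$. As $R$ is normal, $xzx^{-1} \in R$.
\end{proof}

\subsection{The big cell}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $x$ and $B$ as in Lemma \ref{lem:opposite}, and put $b = xax^{-1} \in B$. For all $i,j,l$,
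\[b^ia^js^l \in b^iH \ \cap\ Ba^jS \ \cap\ BAs^l.\]
We show that in each of the three rows $(b^iH)_i$, $(Ba^jS)_j$ and $(BAs^l)_l$ the sets are pairwise disjoint. They then form an $n$-grid for (c), which contradicts the choice of $n$. It is enough to consider $M$-points. We write $\equiv$ for congruence modulo $R$.

Suppose that $b^iH$ meets $b^{i'}H$. Then $b^{i'-i} \in B(M) \cap H(M) \subseteq R$, so $a^{i'-i} \in R$. By \eqref{eq:order}, we get $i = i'$.

Suppose that $Ba^jS$ meets $Ba^{j'}S$. Then $a^{j'} = wa^j\sigma$ for some $w \in B(M)$ and $\sigma \in S(M)$. This equation puts $w$ in $H(M)$, so $w \in R$ and $a^{j'-j} \equiv \sigma$. Since $\sigma$ commutes with $s$,
\[a^{j'-j} \equiv sa^{j'-j}s^{-1} = a^{e(j'-j)}.\]
Thus $a^{(e-1)(j'-j)} \in R$. We have $(e-1)|j'-j| < (e-1)n < e^n$, so $j = j'$ by \eqref{eq:order}.

Finally, suppose that $BAs^l$ meets $BAs^{l'}$, where $l \leq l'$. Then $wzs^l = z's^{l'}$ for some $w \in B(M)$ and $z, z' \in A(M)$. Again $w \in H(M)$, so $w \in R$ and $s^{l'-l} \equiv z'^{-1}z$. Since $z'^{-1}z$ commutes with $a$,
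\[a \equiv s^{l'-l}as^{-(l'-l)} = a^{e^{l'-l}}.\]
As $0 \leq e^{l'-l} - 1 < e^n$, we get $l = l'$ by \eqref{eq:order}.
\end{proof}

We now drop the standing assumptions on $G$ and draw the consequences.

\begin{proof}[Proof of Corollary \ref{cor:main}]
The first statement follows from Theorem \ref{thm:main} and Fact \ref{fact:CS}. The group $\SL_2(\mathbb{R})$ is a counterexample to the conjecture \cite{GPP}, and its dp-rank equals its o-minimal dimension, which is $3$.
\end{proof}

In particular, the counterexamples $\SL_2(K)$ of \cite{Jag} with $K$ dp-minimal have the smallest possible rank. The groups $\SL_2(\mathbb{R}) \times \mathbb{R}^{k-3}$ show that definable amenability fails in every finite dp-rank $k \geq 3$.

\begin{corollary}
Let $M$ be a dp-minimal structure, and let $G$ be an interpretable group whose underlying set is a quotient of a definable subset of $M^2$. Then $G$ is definably amenable, and $G^{000} = G^{00}$.
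\end{corollary}
\begin{proof}
Dp-rank is subadditive \cite{KOU} and does not increase under definable surjections. So the theory of $M$ is NIP and $G$ has dp-rank at most $2$. Apply Theorem \ref{thm:main} in $M^{eq}$, and then Fact \ref{fact:CS}.
\end{proof}

\begin{remark}
Our argument starts from a nontrivial boundary, so it gives no algebraic information about groups already known to be definably amenable, such as stable groups. In particular, we do not claim that groups of dp-rank $2$ are virtually solvable.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS}
John T. Baldwin and Jan Saxl.
\newblock Logical stability in group theory.
\newblock {\em Journal of the Australian Mathematical Society}, 21(3):267--276, 1976.

\bibitem{BKKO}
Emmanuel Breuillard, Mehrdad Kalantar, Matthew Kennedy, and Narutaka Ozawa.
\newblock $C^*$-simplicity and the unique trace property for discrete groups.
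\newblock {\em Publications Math\'ematiques de l'IH\'ES}, 126:35--71, 2017.

\bibitem{Che}
Gregory Cherlin.
\newblock Groups of small {Morley} rank.
\newblock {\em Annals of Mathematical Logic}, 17:1--28, 1979.

\bibitem{CPS}
Artem Chernikov, Anand Pillay, and Pierre Simon.
\newblock External definability and groups in {NIP} theories.
\newblock {\em Journal of the London Mathematical Society}, 90(1):213--240, 2014.

\bibitem{CS}
Artem Chernikov and Pierre Simon.
\newblock Definably amenable {NIP} groups.
\newblock {\em Journal of the American Mathematical Society}, 31(3):609--641, 2018.

\bibitem{GPP}
Jakub Gismatullin, Davide Penazzi, and Anand Pillay.
\newblock Some model theory of {$SL(2,\mathbb{R})$}.
\newblock {\em Fundamenta Mathematicae}, 229:117--128, 2015.

\bibitem{Gla}
Shmuel Glasner.
\newblock {\em Proximal Flows}.
\newblock Lecture Notes in Mathematics 517. Springer, 1976.

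\bibitem{GM}
Eli Glasner and Michael Megrelishvili.
\newblock Representations of dynamical systems on {Banach} spaces not containing $\ell_1$.
\newblock {\em Transactions of the American Mathematical Society}, 364(12):6395--6424, 2012.

\bibitem{HPP}
Ehud Hrushovski, Ya'acov Peterzil, and Anand Pillay.
\newblock Groups, measures, and the {NIP}.
\newblock {\em Journal of the American Mathematical Society}, 21(2):563--596, 2008.

\bibitem{Jag}
Grzegorz Jagiella.
\newblock Topological dynamics and {NIP} fields.
\newblock arXiv:2010.14586, 2020.

\bibitem{KK}
Mehrdad Kalantar and Matthew Kennedy.
\newblock Boundaries of reduced $C^*$-algebras of discrete groups.
\newblock {\em Journal f\"ur die reine und angewandte Mathematik}, 727:247--267, 2017.

\bibitem{KOU}
Itay Kaplan, Alf Onshuus, and Alexander Usvyatsov.
\newblock Additivity of the dp-rank.
\newblock {\em Transactions of the American Mathematical Society}, 365(11):5783--5804, 2013.

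\bibitem{Kirk}
Thomas Kirk.
\newblock Definable topological dynamics of {$SL_2(\mathbb{C}((t)))$}.
\newblock arXiv:1903.03570, 2019.

\bibitem{New}
Ludomir Newelski.
\newblock Topological dynamics of definable group actions.
\newblock {\em The Journal of Symbolic Logic}, 74(1):50--72, 2009.

\bibitem{PPY}
Davide Penazzi, Anand Pillay, and Ningyuan Yao.
\newblock Some model theory and topological dynamics of $p$-adic algebraic groups.
\newblock {\em Fundamenta Mathematicae}, 247:191--216, 2019.

\bibitem{Sim}
Pierre Simon.
\newblock {\em A Guide to {NIP} Theories}.
\newblock Lecture Notes in Logic 44. Cambridge University Press, 2015.

\bibitem{Sto}
Atticus Stonestrom.
\newblock On f-generic types in {NIP} groups.
\newblock arXiv:2303.13470, 2023.

\bibitem{YZ}
Ningyuan Yao and Zhentao Zhang.
\newblock Newelski's conjecture for $o$-minimal and $p$-adic groups.
\newblock arXiv:2602.01810, 2026.

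\bibitem{Zh}
Zhentao Zhang.
\newblock Minimal proximal definable flows over the $p$-adics.
\newblock arXiv:2609.03873, 2026.

\end{thebibliography}
\end{document}
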